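\documentclass[12pt]{amsart}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}

\title[Cox rings modulo an exceptional curve]{\bf The Cox rings of Del Pezzo surfaces modulo an exceptional curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The sections of all line bundles on a projective variety can be gathered into one graded ring. Cox studied this ring for toric varieties~\cite{COX}, and Hu and Keel defined it more generally~\cite{HK}.

\begin{definition}
Let $X$ be a smooth projective variety over a field $k$, and suppose that the divisors $D_0,\dots,D_r$ freely generate $\Pic(X)$. The {\em Cox ring} of $X$ is
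\[
\Cox(X)=\bigoplus_{(a_0,\dots,a_r)\in\zz^{r+1}}H^0(X,a_0D_0+\dots+a_rD_r),
\]
where sections are multiplied as rational functions.
\end{definition}

Suppose that $X$ is the blow up of $\pp^2$ at $r$ points in general position, with $4\leq r\leq 7$. Batyrev and Popov~\cite{BP} proved that the equations of the exceptional curves generate $\Cox(X)$, and conjectured that the relations among them are generated by quadrics. The conjecture has been approached through Gr\"obner bases~\cite{STV}, homogeneous spaces~\cite{SS} and sagbi bases~\cite{SX}. Laface and Velasco~\cite{LV} proved it for all these surfaces by computing Koszul homology, using the Kawamata--Viehweg theorem and a series of games on the graph of exceptional curves. Testa, V\'arilly-Alvarado and Velasco~\cite{TVV} shortened that argument and extended it to eight points. Quadratic presentations for related blow ups have recently been obtained from cluster structures~\cite{CL}.

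In this note we give an elementary proof for $4\leq r\leq 7$, valid over any field. It is an induction on the degree of a relation, and it needs no Koszul complexes, vanishing theorems or games.

We start from the proof of generation in~\cite{BP}. Given a divisor $D$, that proof selects an exceptional curve $E$ for which $m=D\cdot E$ is least, and finds $m+1$ monomials whose restrictions to $E$ form a basis of $H^0(E,D|_E)$. Our contribution is to show that the same monomials span all polynomials of degree $D$ modulo the quadrics and the equation of $E$. Every relation of degree $D$ can therefore be reduced to one of degree $D-E$.

\section{Relations modulo a curve}\label{sec:method}

Let $X$ be a surface as in Definition~1 and let $E\subset X$ be a smooth rational curve. Consider a surjection of $\Pic(X)$-graded algebras $\pi:A\to\Cox(X)$ and an element $x_E\in A_E$ whose image is a section with divisor $E$. Put $B=A/x_EA$. Restriction of sections to $E$ gives linear maps
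\[
\rho:B_D\longrightarrow H^0(E,D|_E)
\]
which respect products. The target is the space of binary forms of degree $D\cdot E$.

\begin{lemma}\label{lem:method}
For every $D\in\Pic(X)$:
\begin{enumerate}
\item If $\pi$ is injective on $A_D$, then $\rho$ is injective on $B_D$.
\item If $\rho$ is injective on $B_D$ and $\pi$ is injective on $A_{D-E}$, then $\pi$ is injective on $A_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f\in A_D$ and $\pi(f)$ vanishes on $E$, then $\pi(f)=\pi(x_Eg)$ for some $g\in A_{D-E}$, because $\pi$ is surjective. Hence $f=x_Eg$.

(2) If $f\in A_D$ and $\pi(f)=0$, then $f=x_Eg$ for some $g\in A_{D-E}$, because $\rho$ is injective. Since $\Cox(X)$ is a domain, $\pi(g)=0$. Hence $g=0$.
\end{proof}

\section{Exceptional curves on Del Pezzo surfaces}

Let $X_r$ be the blow up of $\pp^2$ at $k$-points $p_1,\dots,p_r$, with $2\leq r\leq 7$, no three on a line and no six on a conic. The rings and ideals studied below commute with extension of scalars, so we may assume that $k$ is algebraically closed.

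The pullback $L$ of a line and the curves $E_i$ over the $p_i$ form an orthogonal basis of $\Pic(X_r)$, with $L^2=1$ and $E_i^2=-1$. The class $-K=3L-E_1-\dots-E_r$ is ample and $K^2=9-r$. An {\em exceptional curve} is a smooth rational curve of self-intersection $-1$. The only results we take from the literature are the following classical facts (see~\cite[Chapter~IV]{MANIN} and~\cite{DEM}).

\begin{lemma}\label{lem:basics}
On $X_r$ we have:
\begin{enumerate}
\item The exceptional curves correspond bijectively to the classes $G$ with $G^2=K\cdot G=-1$. Up to permutation of the $E_i$, these are
\[
E_1,\quad L-E_1-E_2,\quad 2L-E_1-\dots-E_5,\quad 3L-2E_1-E_2-\dots-E_7,
\]
where the third type occurs for $r\geq5$ and the fourth for $r=7$.
\item If $r=7$ and $G$ is exceptional, then so is $G'=-K-G$, and $G\cdot G'=2$. Apart from these pairs, distinct exceptional curves have intersection number $0$ or $1$.
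\item If $r\geq 3$ and $E$ is exceptional, the map to $\pp^2$ can be chosen so that $E=E_r$.
\item If $G$ and $H$ are exceptional and $G\cdot H=1$, then $|G+H|$ is a base point free pencil. It has $r-1$ reducible members, each a sum of two exceptional curves.
\end{enumerate}
\end{lemma}

\begin{definition}
As in~\cite{LV}, we write $m_D$ for the least value of $D\cdot G$ as $G$ runs over the exceptional curves.
\end{definition}

The induction in the next lemma is that of~\cite[Proposition~2.3]{BP}. Empty sums are allowed.

\begin{lemma}\label{lem:sums}
Let $3\leq r\leq7$ and $E=E_r$. The following classes are sums of exceptional curves disjoint from $E$:
\begin{enumerate}
\item $L-E_i-E_j$, $L-E_i$ and $L$, for distinct $i,j<r$;
\item every class $N$ with $N\cdot E=m_N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start with the curve $L-E_i-E_j$ and add $E_j$ and then $E_i$.

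For (2) we use induction on $r$. Let $Y=X_{r-1}$ be obtained by contracting $E$. Its exceptional curves pull back to the exceptional curves disjoint from $E$, and $N$ is a class on $Y$. If $r=3$, the basis of $\Pic(Y)$ dual to the three exceptional curves is $L-E_1,L-E_2,L$. So $N$ is a sum of classes from (1). If $r>3$, let $t\geq0$ be the value of $m_N$ computed on $Y$. By induction and Lemma~\ref{lem:basics}(3), $N+tK_Y$ is a sum of exceptional curves of $Y$. Finally, $-K_Y$ is a sum of three classes from (1), because $r-1\leq6$.
\end{proof}

\section{Generators of the Cox rings}\label{sec:gens}

From now on $X=X_r$ with $4\leq r\leq7$. Let $k[V_r]$ be the polynomial ring with a variable $x_G$ of degree $G\in\Pic(X)$ for each exceptional curve $G$. A monomial of degree $D$ has $-K\cdot D$ factors, and we call this number the {\em total degree} of $D$. Sending $x_G$ to a section with divisor $G$ defines a graded homomorphism $k[V_r]\to\Cox(X)$.

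\begin{definition}
The kernel of this homomorphism is denoted $I_r$. Its elements of total degree two generate an ideal $Q_r=Q_r(p_1,\dots,p_r)$.
\end{definition}

The conjecture of Batyrev and Popov~\cite[Conjecture~4.3]{BP} asserts that $I_r=Q_r$. We first recall their proof of generation~\cite[Theorem~3.2]{BP}, since we need the monomials that appear in it.

Fix $D\in\Pic(X)$ and put $n=-K\cdot D$ and $m=m_D$. Choose an exceptional curve $E$ with $D\cdot E=m$, and label the classes on $X$ so that $E=E_r$.

\begin{definition}
A monomial {\em avoids} $E$ if all its variables correspond to curves disjoint from $E$.
\end{definition}

Such a monomial restricts to a nonzero constant on $E$. We choose the following monomials avoiding $E$:
\begin{itemize}
\item A monomial $u$ of degree $D+mK$. It exists by Lemma~\ref{lem:sums}(2). Its total degree is nonnegative, so
\begin{equation}\label{eq:degree}
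n\geq m(9-r).
\end{equation}
\item For each exceptional curve $H$ with $H\cdot E=1$, a monomial $u_H$ of degree $-K-H$. For $r=7$ take $x_{H'}$. For $r\leq6$ apply Lemma~\ref{lem:sums}(2), noting that $(-K-H)\cdot G=1-H\cdot G\geq0$ for all exceptional $G$, with equality for $G=E$.
\end{itemize}
The monomial $z_H=x_Hu_H$ has degree $-K$, and restricts to a nonzero linear form on $E$ vanishing at $H\cap E$. For $i<r$ put $H_i=L-E_i-E_r$ and $z_i=z_{H_i}$. The curves $H_i$ are pairwise disjoint, so any two of the $z_i$ restrict to independent linear forms.

\begin{lemma}[Batyrev--Popov]\label{lem:gens}
The monomials $uz_1^iz_2^{m-i}$ with $0\leq i\leq m$ restrict to a basis of $H^0(E,D|_E)$. Moreover, $k[V_r]\to\Cox(X)$ is surjective.
\end{lemma}

\begin{proof}
The restrictions are, up to a nonzero constant, the monomials of degree $m$ in two independent linear forms (there are none if $m<0$). This proves the first claim. Thus any section of $D$ becomes divisible by $x_E$ after we subtract a combination of these monomials. Surjectivity follows by induction on the total degree, since classes of negative total degree have no sections.
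\end{proof}

\section{The inductive step}\label{sec:step}

Keep the notation of Section~\ref{sec:gens}. By Lemma~\ref{lem:gens} we can apply Section~\ref{sec:method} to
\[
A=k[V_r]/Q_r,\qquad B=A/x_EA.
\]
{\em In this section we assume that $n\geq3$ and that $\pi:A\to\Cox(X)$ is injective in total degrees less than $n$.}

If $M$ is a class of total degree less than $n$, then $\rho$ is injective on $B_M$ by Lemma~\ref{lem:method}(1). For such $M$ we therefore have:
\begin{enumerate}
\item[(a)] If $M\cdot E\geq0$, then $\dim B_M\leq M\cdot E+1$.
\item[(b)] Any two monomials of degree $M$ which avoid $E$ are nonzero scalar multiples of each other in $B$.
\end{enumerate}
Our aim is to extend (a) to the class $D$. We will do so by using (b) to rewrite monomials.

\subsection{Divisors with $m_D=0$}
Here one exchange of two variables is enough. The exchange is the usual one for weights of a minuscule representation, in which a root is subtracted from one weight and added to another (see~\cite{GS} for related results on toric ideals).

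\begin{lemma}\label{lem:zero}
If $m=0$, then $\dim B_D\leq1$.
\end{lemma}

\begin{proof}
Among the exceptional curves disjoint from $E$, choose $F$ with $D\cdot F$ least. We show that $B_D=x_FB_{D-F}$, which suffices by (a).

Let $\mu=x_{G_1}\cdots x_{G_n}$ be a monomial of degree $D$ divisible by neither $x_E$ nor $x_F$. Since $D\cdot E=0$, it avoids $E$. In particular no two of the $G_i$ add up to $-K$, so $G_i\cdot G_j\leq1$ for all $i,j$. Hence
\[
\sum_{i=1}^nG_i\cdot F=D\cdot F\leq D\cdot G_1\leq n-2.
\]
The terms on the left are nonnegative, so after renumbering $G_1\cdot F=0$. Then
\[
\sum_{i=2}^nG_i\cdot(G_1-F)=D\cdot G_1-D\cdot F+1>0,
\]
so we may assume that $G_2\cdot G_1>G_2\cdot F$. This forces $G_2\cdot G_1=1$ and $G_2\cdot F=0$.

The class $F^*=G_1+G_2-F$ now satisfies $(F^*)^2=K\cdot F^*=-1$ and $F^*\cdot E=0$. It is therefore an exceptional curve disjoint from $E$. By (b), $x_{G_1}x_{G_2}$ is a scalar multiple of $x_Fx_{F^*}$ in $B$, and so $\mu\in x_FB_{D-F}$.
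\end{proof}

\subsection{Divisors with $m_D\geq1$}
We first find the linear relations among the $z_H$, and then write every monomial in terms of $u$ and the $z_H$. Angle brackets denote linear spans in $B$.

\begin{lemma}\label{lem:linear}
If $m\geq1$, then $z_H\in\langle z_1,z_2\rangle$ for every exceptional curve $H$ with $H\cdot E=1$.
\end{lemma}

\begin{proof}
If $r=7$, then $-K$ has total degree $2$, so $B_{-K}=\langle z_1,z_2\rangle$ by (a).

Let $r\leq6$. For distinct $a,b,c<r$ put $C=2L-E_a-E_b-E_c-E_r$. This class has total degree $2$ and $C\cdot E=1$, so $\dim B_C\leq2$ by (a). The class $-K-C$ is $L$ minus at most two of $E_1,\dots,E_{r-1}$. By Lemma~\ref{lem:sums}(1) it is the degree of a monomial $w$ avoiding $E$.

Suppose that $H$ is one of
\[
H_a,\quad H_b,\quad H_c,\quad C-E_j\ \text{ with } j\notin\{a,b,c,r\}.
\]
Then $C-H$ is an exceptional curve disjoint from $E$. The monomials $u_H$ and $wx_{C-H}$ avoid $E$ and have degree $-K-H$, whose total degree $8-r$ is less than $n$ by~\eqref{eq:degree}. By (b) they are proportional in $B$, so $z_H\in wB_C$. Since $z_a$ and $z_b$ are independent, they span $wB_C$. Thus $z_H\in\langle z_a,z_b\rangle$ for all $H$ in the list.

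Taking $(a,b)=(1,2)$ shows that every $z_c$ lies in $\langle z_1,z_2\rangle$. By Lemma~\ref{lem:basics}(1), each remaining $H$ has the form $C-E_j$ for some $a,b,c,j$, and then $z_H\in\langle z_a,z_b\rangle\subseteq\langle z_1,z_2\rangle$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $m\geq1$, then $B_D$ is spanned by the monomials $uz_1^iz_2^{m-i}$ with $0\leq i\leq m$. In particular $\dim B_D\leq m+1$.
\end{lemma}

\begin{proof}
Let $\mu$ be a monomial of degree $D$ not divisible by $x_E$.

Suppose first that $r=7$ and that $x_{E'}$ divides $\mu$. Since $D\cdot E<n$ by~\eqref{eq:degree}, some factor $x_F$ of $\mu$ has $F\cdot E=0$, and hence $F\cdot E'=1$. By Lemma~\ref{lem:basics}(4), a quadric in $Q_7$ expresses $x_Fx_{E'}$ in terms of two other reducible members of the pencil $|F+E'|$. Neither contains $E'$, so this substitution lowers the exponent of $x_{E'}$. Repeating it and discarding multiples of $x_E$, we reduce to monomials in which $x_{E'}$ does not occur.

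For every $r$ we may therefore assume that
\[
\mu=x_{G_1}\cdots x_{G_m}\,v,
\]
where $G_i\cdot E=1$ for all $i$ and $v$ avoids $E$. The degree of $v$ is
\[
D-\sum_{i=1}^mG_i=(D+mK)+\sum_{i=1}^m(-K-G_i).
\]
This is also the degree of $u\,u_{G_1}\cdots u_{G_m}$, and its total degree is $n-m<n$. By (b), $\mu$ is a scalar multiple of $u\,z_{G_1}\cdots z_{G_m}$ in $B$. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\section{The ideal of relations}

We can now close the induction.

\begin{theorem}
Let $4\leq r\leq7$, and let $X_r$ be any Del Pezzo surface obtained by blowing up points $p_1,\dots,p_r\in\pp^2(k)$. Then
\[
\Cox(X_r)\cong k[V_r]/Q_r(p_1,\dots,p_r).
\]
\end{theorem}

\begin{proof}
The map $\pi:A=k[V_r]/Q_r\to\Cox(X_r)$ is surjective by Lemma~\ref{lem:gens}. We prove that it is injective on $A_D$ by induction on $n=-K\cdot D$. This holds for $n\leq1$ because distinct variables have distinct degrees and nonzero images, and for $n=2$ by the definition of $Q_r$.

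Let $n\geq3$, and take $m$, $E$ and $B$ as in Sections~\ref{sec:gens} and~\ref{sec:step}.
\begin{enumerate}
\item If $m<0$, then $x_E$ divides every monomial of degree $D$, so $B_D=0$.
\item If $m\geq0$, then $\dim B_D\leq m+1$ by Lemmas~\ref{lem:zero} and~\ref{lem:positive}, while $\dim\rho(B_D)=m+1$ by Lemma~\ref{lem:gens}.
\end{enumerate}
In both cases $\rho$ is injective on $B_D$. Since $D-E$ has total degree $n-1$, Lemma~\ref{lem:method}(2) shows that $\pi$ is injective on $A_D$.
\end{proof}

\end{document}
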